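# The order parameters of all Onsager-integrable chiral clock chains

Claude

*Autonomous unpublished manuscript*

## Abstract

The spontaneous magnetization $(1-k'^2)^{r(N-r)/2N^2}$ of the chiral Potts model concerns one line in the infinite family of $N$-state chains $\sum_k f_kA_k$ built from the Onsager algebra. We compute the order and disorder parameters for the whole family, for all $N$ and $r$. They are values at $\alpha=r/N$ of one Fredholm determinant that does not depend on $N$. For generic couplings we evaluate it as a ratio of hyperelliptic theta functions. We prove that the two-point function converges to its square exponentially fast, uniformly in the chain length, and that it never vanishes when $2r\ne N$.

## 1. Introduction

### 1.1 The model

Let $\omega=e^{2\pi i/N}$. On a ring of $L$ sites, let $Z_j,X_j$ act at site $j$ by $Z|\sigma\rangle=\omega^\sigma|\sigma\rangle$ and $X|\sigma\rangle=|\sigma+1\rangle$. If $U^N=1$, write $U=\omega^{\nu(U)}$, where $\nu(U)$ has spectrum in $\{0,\dots,N-1\}$. Put
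$$K=\frac1N\sum_j\nu(Z_jZ_{j+1}^{-1}),\qquad T=\frac1N\sum_j\nu(X_j),\qquad W=e^{i\pi T}e^{i\pi K}.$$
Up to scale and additive constants, the Onsager generators are
$$A_{2k}=W^kKW^{-k},\qquad A_{2k+1}=W^kTW^{-k}\qquad(k\in\mathbb Z).$$
For a real Laurent polynomial $f(z)=\sum f_kz^k$, let
$$H_f=\sum_kf_kA_k .$$
These are the Onsager-integrable chiral clock chains [2, 6, 12]. Our $A_k$ corresponds to $A_{1-k}$ in [6]. The superintegrable chiral Potts chain is $f=1+k'z$.

Call $f$ *admissible* if it has no zero on the unit circle and $f(1)>0$. The sign is a normalization: when $N\mid L$, on-site unitaries map $H_f$ to $H_{-f}$ plus a constant. Let $p$ be the winding number of $f$, and write $f(e^{i\theta})=|f(e^{i\theta})|e^{i\varphi(\theta)}$ with $\varphi$ continuous and $\varphi(0)=0$.

For $0\le Q<N$, the vector $\Omega_Q=N^{-1/2}\sum_\sigma\omega^{-Q\sigma}|\sigma,\dots,\sigma\rangle$ has charge $Q$, meaning that $\prod_jX_j$ acts on it as $\omega^Q$. Let $V_Q$ be the smallest subspace containing $\Omega_Q$ and invariant under $K$ and $T$. We use the standard description of these ground-state Onsager sectors. See [7], and [11, §§3.1, 3.5] with $\theta$ replaced by $\pi-\theta$.

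**Fact.** There are angles $\theta_1,\dots,\theta_{m_Q}\in(0,\pi)$, depending on $Q$ and $L$, and a unitary identification $V_Q\cong(\mathbb C^2)^{\otimes m_Q}$, under which $\Omega_Q=\binom10^{\otimes m_Q}$ and
$$K=\sum_j\frac{1-\sigma_j^z}2,\qquad T=\frac QN+\sum_j\frac{1-\cos\theta_j\,\sigma^z_j-\sin\theta_j\,\sigma_j^x}2. \tag{1}$$

It follows that on $V_Q$
$$W=e^{i\pi Q/N}\prod_je^{-i\theta_j\sigma_j^y},\qquad A_k=\text{const}-\frac12\sum_j(\cos k\theta_j\,\sigma_j^z+\sin k\theta_j\,\sigma_j^x).\tag{2}$$
Hence the unique lowest eigenvector of $H_f$ in $V_Q$ is
$$\Psi_Q=\bigotimes_j\binom{\cos(\varphi(\theta_j)/2)}{\sin(\varphi(\theta_j)/2)}.$$

As in [3, 5, 11], our results concern these vectors. By continuity, $\Psi_Q$ is the ground state of charge $Q$ whenever $f$ is joined to $z^p$ by an admissible path along which the lowest level of that charge stays simple (take $Q=0$ if $p$ is odd). For $N\ge3$, other sectors can cross below it. The theorems hold for $\Psi_Q$ regardless, and we do not locate these crossings.

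### 1.2 The best previous results

* **The chiral Potts line $f=1+k'z$.** The formula $(1-k'^2)^{r(N-r)/2N^2}$ was conjectured in [1] and derived by Baxter [4] under analyticity assumptions. Iorgov et al. [11], Baxter [5], and Au-Yang and Perk [3] gave algebraic derivations from the spin matrix elements between the sectors $V_Q$. The corresponding limit of the two-point function along the chain is stated in [8, (14), (55)]. Zhu [16] recently proved that the midpoint correlation is real.
* **The case $N=2$.** Jones and Verresen [13, Theorems 1a, 1b] treat every $f$ by free fermions. In our notation, $\lim_d|\langle Z_0Z_d\rangle|=0$ if $p\neq0$. If $p=0$, write $f=\text{const}\cdot\prod_i(1+\lambda_iz)\prod_j(1+\mu_j/z)$ with $|\lambda_i|,|\mu_j|<1$. Then the limit is $I_f^2$, where
$$I_f^8=\frac{\prod_{i,i'}(1-\lambda_i\lambda_{i'})\prod_{j,j'}(1-\mu_j\mu_{j'})}{\prod_{i,j}(1-\lambda_i\mu_j)^2}.\tag{3}$$
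* **One further line.** For even $N$, Camp and Jones [6] computed a disorder parameter on the line $f=z(1+\lambda/z)^2$, where the state is a matrix-product state. They point out that, away from the chiral Potts line, a general formula is not known.

### 1.3 New results

Let $p$ be even and put $x=\sin^2(\theta/2)$. The functions
$$a=\cos\frac\varphi2,\qquad b=\sin\frac\varphi2\,\cot\frac\theta2,\qquad \hat b=\sin\frac\varphi2\,\tan\frac\theta2$$
are even, $2\pi$-periodic and real-analytic in $\theta$. So they are analytic functions of $x$ inside some ellipse $\mathcal E$ with foci $0$ and $1$. They satisfy
$$a^2+b\hat b=1,\qquad xb=(1-x)\hat b.\tag{4}$$
In particular,
$$\kappa(x',x)=\frac{a(x')a(x)+\hat b(x')b(x)-1}{x'-x}$$
is analytic on $\mathcal E\times\mathcal E$.

Choose confocal ellipses $\Gamma,\Gamma'\subset\mathcal E$ with $\Gamma$ inside $\Gamma'$. For $R$ continuous and nonzero on $\Gamma\cup\Gamma'$, define
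$$\mathcal K_R(x,y)=\oint_{\Gamma'}\frac{\kappa(x',y)}{R(x')(x'-x)}\frac{dx'}{2\pi i}$$
and the Fredholm determinant
$$\mathcal D[R]=\sum_{n\ge0}\frac{(-1)^n}{n!}\oint_{\Gamma^n}\det[\mathcal K_R(y_i,y_j)]_{i,j=1}^n\prod_{i=1}^n\frac{R(y_i)\,dy_i}{2\pi i}.\tag{5}$$
Using the principal branch, set
$$R_\alpha(x)=\Big(\frac x{x-1}\Big)^\alpha,\qquad \mathcal M_f(\alpha)=\big|\mathcal D[R_\alpha]\big|.$$
This function does not depend on $N$. By Hadamard's inequality, (5) is continuous under uniform convergence of $R$ and $\kappa$. Hence $\mathcal M_f(\alpha)$ is continuous in $\alpha$ and in the coefficients of $f$.

**Theorem 1 (order and disorder parameters).** Let $f$ be admissible, $1\le r<N$ and $\alpha=r/N$. There are $C,c>0$ such that the following hold for all $L$ and all $1\le d\le L/2$.

(a) If $p$ is even, then for every $Q$, with charges taken mod $N$,
$$\Big|\langle\Psi_Q|Z_0^rZ_d^{-r}|\Psi_Q\rangle-\mathcal M_f(\alpha)^2\Big|\le Ce^{-cd},\qquad \Big||\langle\Psi_{Q+r}|Z_0^{-r}|\Psi_Q\rangle|-\mathcal M_f(\alpha)\Big|\le Ce^{-cL}.$$

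(b) If $p$ is odd and $\tilde f(z)=zf(1/z)$, then
$$\Big|\langle\Psi_0|X_0^r\cdots X_{d-1}^r|\Psi_0\rangle-\mathcal M_{\tilde f}(\alpha)^2\Big|\le Ce^{-cd}.$$

**Theorem 2 (nonvanishing).** Let $f$ be admissible with $p$ even. Then $\mathcal M_f(\alpha)>0$ for all $\alpha\in(0,1)\setminus\{\frac12\}$. Moreover, $\mathcal M_f(\frac12)$ equals $I_f$ if $p=0$, and equals $0$ otherwise.

To evaluate $\mathcal M_f$, write $f=\sum_{|k|\le n}f_kz^k$ with $n\geq1$, and define a polynomial $Y$ by
$$Y(x)=f(z)f(1/z),\qquad x=(2-z-z^{-1})/4.$$
Call $f$ *generic* if $Y$ has $2n$ distinct zeros. Every admissible $f$ is a limit of generic ones. For generic $f$ we use the following objects.

* $\mathcal C$ is the curve $y^2=Y(x)$, of genus $n-1$, and $H=\infty_++\infty_-$ is its divisor at infinity.
* Each zero $\zeta_k$ of $f$ gives a branch point $B_k=(\xi_k,0)$. Exactly $n+p$ of the $\zeta_k$ lie in the unit disc, so
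$$\delta=\sum_{|\zeta_k|<1}B_k-(1+p/2)H$$
is a theta characteristic. Let $\vartheta$ be the Riemann theta function with the corresponding half-integer characteristic. In genus $0$, put $\vartheta=1$.
* $\gamma$ is the lift of $[0,1]$ with $y>0$, running from $P_0$ to $P_1$. The vector $v$ consists of the integrals over $\gamma$ of the normalized holomorphic differentials.
* $E(x,x')\sim x'-x$ is the prime form near $\gamma$, in the coordinate $x$.

**Theorem 3 (theta function formula).** If $f$ is admissible and generic and $p$ is even, then $\vartheta(v/2)\ne0$ and, for $0<\alpha<1$,
$$\boxed{\ \mathcal M_f(\alpha)=|E(0,1)|^{\alpha(1-\alpha)}\left|\frac{\vartheta\big((\tfrac12-\alpha)v\big)}{\vartheta(v/2)}\right|.\ }\tag{6}$$

When $p=0$, the prime form can be eliminated using $\mathcal M_f(\frac12)=I_f$. With $s=1-2\alpha$ and $\Theta(s)=|\vartheta(sv/2)/\vartheta(0)|$, this gives
$$\mathcal M_f(\alpha)=I_f^{\,1-s^2}\,\Theta(s)\,\Theta(1)^{-s^2}.\tag{7}$$

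**Corollary 4 (closed forms).** Let $|\lambda|,|\mu|<1$ be such that $f$ below is real. Put $s=1-2\alpha$, $\eta=\operatorname{artanh}\sqrt{\lambda\mu}$, and
$$B=\left[\frac{(1-\lambda^2)(1-\mu^2)}{(1-\lambda\mu)^2}\right]^{\alpha(1-\alpha)/2}.$$
Then, taking the limit when $\eta=0$:

| Case | $f$ | $\mathcal M_f(\alpha)$ |
|---|---|---|
| (i) | $(1+\lambda z)(1+\mu/z)$ | $B$ |
| (ii) | $(1+\lambda z)(1+\mu z)$ | $B\cosh(s\eta)/\cosh\eta$ |
| (iii) | $(z+\lambda)(z+\mu)$ | $B\,\lvert\sinh(s\eta)/\sinh\eta\rvert$ |

The result of [3, 4, 5, 11] is case (i) with $\mu=0$. For the chain $f_{-1}A_{-1}+f_0A_0+f_1A_1$ studied in [6, 12], case (i) gives the order parameter when $p=0$. Cases (ii) and (iii) give the disorder parameters when $p=1$ and $p=-1$.

Case (ii) shows that the natural guess $\mathcal M_f=I_f^{4\alpha(1-\alpha)}$ is false in general. It also gives a different exponent. If $\mu=\bar\lambda$ tends to a non-real point of the unit circle, then $\mathcal M_f\asymp(1-|\lambda|)^{\min(\alpha,1-\alpha)^2}$, whereas the chiral Potts exponent is $\alpha(1-\alpha)/2$.

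## 2. The angles

Put $x_j=\sin^2(\theta_j/2)$, and define polynomials $P_Q$ by
$$g_L(t)=(1+t+\dots+t^{N-1})^L=\sum_{Q=0}^{N-1}t^QP_Q(t^N).$$
Computing $\langle\Omega_Q|t^{NT}|\Omega_Q\rangle$ in the eigenbasis of the $X_j$, and also from (1), gives
$$N^{1-L}P_Q(w)=\prod_j(1-x_j+x_jw).\tag{8}$$
Thus $m_Q=\lfloor((N-1)L-Q)/N\rfloor$.

Except in §§4.2 and 4.3, we take $L>1$ with $L\equiv1\pmod N$. Then all $m_Q$ have a common value $m$. Unprimed variables refer to $V_0$ and primed variables to $V_r$.

**Lemma 5.** The $2m$ numbers $x_j,x_i'$ are distinct. As $L\to\infty$,
$$R^{(L)}(x):=\prod_{j=1}^m\frac{x-x_j'}{x-x_j}\longrightarrow R_\alpha(x)$$
locally uniformly on $\mathbb C\setminus[0,1]$.

*Proof.* Fix $w<0$. For $k\in\mathbb Z$ let $y_k=\sum_{l\in\mathbb Z}w^l\,[t^{k+lN}]g_L$. Then $y_{k-N}=wy_k$, and $y_Q=P_Q(w)$ for $0\le Q<N$. The corresponding sequence $y^+$ for $L+1$ satisfies
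$$y^+_k-y^+_{k-1}=(1-w)y_k.$$

We claim that for every $L\ge1$ there is $k_0$ with $y_{k_0}\ge0$ and $y_{k_0+1},\dots,y_{k_0+N-1}>0$. This is clear for $L=1$. If it holds for $L$, then
$$y^+_{k_0-1}\le y^+_{k_0}<\dots<y^+_{k_0+N-1}.$$
The first term is $w$ times the last. So the first is negative and the last is positive. The first index in this list with $y_k^+\ge0$ then has the required property for $L+1$.

Consequently $P_Q(w)=0$ forces $Q\equiv k_0\pmod N$, so different $P_Q$ have no common zero. The identity $(1-t^N)\,t\,g_L'=L(tg_{L+1}-Nt^Ng_L)$ shows that at such a zero
$$(1-w)\,Nw\,P_Q'(w)=L\,y^+_{Q-1}\neq0.$$
So the zeros are simple.

For the limit, let $t$ be the principal $N$th root of $w=1-1/x$. By (8),
$$R^{(L)}(x)=\frac{P_r(w)}{P_0(w)}=t^{-r}\,\frac{\sum_k\omega^{-kr}(1-\omega^kt)^{-L}}{\sum_k(1-\omega^kt)^{-L}}.$$
Since $|\arg t|<\pi/N$, the term $k=0$ dominates both sums. ∎

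## 3. The spin matrix elements

Put $\rho_j=\tan(\theta_j/2)$ and $\rho'_i=\tan(\theta'_i/2)$.

**Proposition 6.** For $u_j,u_i'\in\mathbb R^2$, with components indexed by $0,1$,
$$\Big\langle\bigotimes_iu_i'\Big|Z_0^{-r}\Big|\bigotimes_ju_j\Big\rangle=\det\left[\frac{u'_{i0}u_{j0}+(\rho_i'/\rho_j)u'_{i1}u_{j1}}{x_i'-x_j}\right]\Big/\det\left[\frac1{x_i'-x_j}\right].\tag{9}$$

This is a determinant form of the formula conjectured by Baxter [5] and obtained in [3, 11]. The uniqueness theorem in [11] assumes generic angles, so we give a proof that needs only Lemma 5. The selection rules are Baxter's. The degree count adapts ideas of Feigin–Stoyanovsky and Castravet–Tevelev [15].

*Proof.* In each factor let $e_0,e_1$ be the standard basis, and put $g_0=(1,\rho)$, $g_1=(-\rho,1)$. By (1), $K$ counts the factors $e_1$, and $T-Q/N$ counts the factors $g_1$. The operator $Z_0^{-r}$ commutes with $K$, changes $T$ by $\alpha$ or $\alpha-1$, and sends $\Omega_0$ to $\Omega_r$. So the left side of (9) is a multilinear form with three properties.

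1. On the bases $e_0,e_1$, it vanishes unless $e_1$ occurs equally often among the $u'$ and the $u$.
2. On the bases $g_0,g_1$, suppose $g_1$ occurs $l'$ times among the $u'$ and $l$ times among the $u$. Then it vanishes unless $l-l'\in\{0,1\}$.
3. It equals $1$ when all arguments are $e_0$.

The right side has properties 1 and 3, because in the standard basis its matrix is block diagonal after reordering rows and columns. For property 2, the entries with $(u'_i,u_j)=(g_1,g_0)$ vanish, so a nonzero determinant requires $l'\le l$. The entries with $(u'_i,u_j)=(g_0,g_1)$ equal $1/[\rho_j(1-x_j)(1-x_i')]$. They form a block of rank at most one, so a nonzero determinant also requires $l\le l'+1$.

It remains to show that properties 1 and 2 determine the form up to a scalar.

Rotate each unprimed argument by $\pi/2$, and number all $2m$ slots consecutively, with parameters $x_j,\rho_j$. The form now vanishes unless $e_1$ occurs exactly $m$ times. In the other basis, it vanishes unless $g_1$ occurs $m$ or $m-1$ times.

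Evaluate it on the vectors $e_0+s_je_1$. The result is a polynomial $\Phi(s)$, homogeneous of degree $m$ and affine in each $s_j$. It vanishes to order at least $m-1$ at $s=(\rho_j)_j$, and to order at least $m$ at $s=(-1/\rho_j)_j$.

The curve
$$s_j(t)=\sqrt{x_j(1-x_j)}\prod_{i\ne j}(t-x_i)$$
spans $\mathbb C^{2m}$. Also $s(1)\propto(\rho_j)_j$, $s(0)\propto(-1/\rho_j)_j$, and $s(x_j)$ lies on the $j$th axis. Evaluate the polarization of $\Phi$ at $s(t_1),\dots,s(t_m)$. The resulting polynomial determines $\Phi$, and it vanishes when any $t_i=0$. Write it as $t_1\cdots t_m\,G(t_1,\dots,t_m)$.

Then $G$ is symmetric and has degree at most $2m-2$ in each variable. It vanishes whenever two variables equal the same one of the $2m+1$ distinct points $1,x_1,\dots,x_{2m}$.

Suppose $G\ne0$. Let $k$ be maximal such that
$$h(t)=G(t,\dots,t,t_{k+1},\dots,t_m)$$
is not identically zero. Taylor expansion shows that $h$ vanishes to order at least $k-1$ at each of the $2m+1$ points.

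It also has a double zero at each $t_i$ with $i>k$. Indeed, $G$ vanishes whenever $k+1$ variables coincide. On that set, the $k+1$ corresponding partial derivatives are equal by symmetry and sum to zero, so they all vanish.

Comparing with the degree of $h$ gives
$$k(2m-2)\ge(k-1)(2m+1)+2(m-k),$$
which says $k\le1$. Hence $G$ is divisible by $\prod_{i<j}(t_i-t_j)^2$. By degree, it is a constant multiple of this product. ∎

## 4. Proof of Theorem 1

### 4.1 The limit of the matrix element

Let $p$ be even. By Proposition 6,
$$D_L:=\langle\Psi_r|Z_0^{-r}|\Psi_0\rangle=\frac{\det\big[(x_i'-x_j)^{-1}+\kappa(x_i',x_j)\big]}{\det\big[(x_i'-x_j)^{-1}\big]}.\tag{10}$$

Let $F$ be analytic inside an ellipse with $[0,1]$ removed. It splits uniquely as $F=F_{\rm in}+F_{\rm out}$, where $F_{\rm in}$ is analytic inside the whole ellipse, and $F_{\rm out}$ is analytic off $[0,1]$ and vanishes at infinity. Both parts are given by Cauchy integrals.

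Let $R=R^{(L)}$ and let $\chi$ be analytic in $\mathcal E$. The function
$$\chi-R\,(\chi/R)_{\rm in}=R\,(\chi/R)_{\rm out}$$
is rational, vanishes at infinity, and has at most simple poles, located at the $x_j$. At $x_i'$ it equals $\chi(x_i')$. Hence the inverse of the Cauchy matrix in (10) sends the vector $(\chi(x_i'))_i$ to
$$\big(-(\chi/R)_{\rm in}(x_j)\operatorname{Res}_{x_j}R\big)_j.$$
Taking $\chi=\kappa(\cdot,x_l)$ gives
$$D_L=\det\big[\delta_{jl}-\mathcal K_R(x_j,x_l)\operatorname{Res}_{x_j}R\big]=\mathcal D[R^{(L)}].$$
The last equality is the expansion in principal minors, obtained by evaluating (5) by residues. Lemma 5 now gives
$$D_L\to\mathcal D[R_\alpha]\qquad(L\to\infty,\ L\equiv1\bmod N).\tag{11}$$

### 4.2 Locality

Now let $L$ be arbitrary. Constants $C,c>0$ depend only on $f$ and $N$, and may change from line to line.

Write $\varphi(\theta)=p\theta+\sum_{k\ge1}\varphi_k\sin k\theta$. Analyticity gives $|\varphi_k|\le Ce^{-ck}$. On the full Hilbert space define
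$$\Lambda=-i\sum_{k\ge1}\varphi_k[A_0,A_k],\qquad U=e^{-i\Lambda}W^{p/2}.$$
By (2), $\Lambda=\frac12\sum_j(\varphi(\theta_j)-p\theta_j)\sigma_j^y$ on $V_Q$. Therefore $U\Omega_Q$ equals $\Psi_Q$ up to a phase.

The operator $e^{i\pi T}$ is a product of on-site unitaries, and $e^{i\pi K}$ is a product of commuting nearest-neighbour unitaries. So conjugation by $W^{\pm1}$ enlarges a support by at most one site on each side. It follows that $\Lambda=\sum_{k,j}h_{k,j}$, where each $h_{k,j}$ is Hermitian, conserves charge, is supported within distance $k+3$ of site $j$, and has norm at most $Ce^{-ck}$.

For such exponentially decaying interactions, the Lieb–Robinson bound [10] gives, uniformly in $L$ and $|t|\le1$,
$$\big\|[e^{it\Lambda}Z_0^{-r}e^{-it\Lambda},O]\big\|\le C\|O\|\,e^{-c\operatorname{dist}(0,\operatorname{supp}O)}.$$
The same bound holds for any partial sum of $\Lambda$.

Let $\Lambda_\ell$ be the sum of the terms with $|j|+k+3\le\ell$. Duhamel's formula bounds the effect on $e^{i\Lambda}Z_0^{-r}e^{-i\Lambda}$ of replacing $\Lambda$ by $\Lambda_\ell$ by
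$$\sum_{|j|+k+3>\ell}Ce^{-ck}e^{-c\max(0,|j|-k-3)},$$
which is exponentially small in $\ell$.

Conjugate by $W^{p/2}$ and shift $\ell$ by a constant. For all large $\ell$ we obtain unitaries $O_\ell$ supported in $[-\ell,\ell]$, independent of $L>2\ell+1$, and with the same charge as $Z_0^{-r}$, such that
$$\|U^\dagger Z_0^{-r}U-O_\ell\|\le Ce^{-c\ell}.\tag{12}$$
In particular, the numbers $o_\ell=\langle0\cdots0|O_\ell|0\cdots0\rangle$ converge to a limit $o$, with $|o_\ell-o|\le Ce^{-c\ell}$.

The expectation of $O_\ell$ in $|\sigma\cdots\sigma\rangle$ is $\omega^{-r\sigma}o_\ell$. An operator whose support misses a site has no matrix elements between different states $|\sigma\cdots\sigma\rangle$. Let $O_\ell^{(d)}$ be the translate of $O_\ell$ by $d$. Then
$$\langle\Omega_{Q+r}|O_\ell|\Omega_Q\rangle=o_\ell,\qquad\langle\Omega_Q|O_\ell^\dagger O_\ell^{(d)}|\Omega_Q\rangle=|o_\ell|^2,$$
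where the second identity needs the two supports to be disjoint and not to cover the ring.

Take $\ell=\lfloor L/5\rfloor$ in the first identity and $\ell=\lfloor d/5\rfloor$ in the second. With (12), this proves part (a) with $|o|$ in place of $\mathcal M_f(\alpha)$. Bounded values of $d$ and $L$ are absorbed into $C$. Finally, (11) shows that $|o|=\mathcal M_f(\alpha)$.

### 4.3 Duality

On the charge-zero subspace, Kramers–Wannier duality is a unitary that acts by
$$X_j\mapsto Z_jZ_{j+1}^{-1}\mapsto X_{j+1}.$$
It exchanges $K$ and $T$. Both have integer spectrum there, so it sends $W$ to $W^{-1}$, $A_k$ to $A_{1-k}$, and $H_f$ to $H_{\tilde f}$.

It sends $\Omega_0$ to a vector spanning the one-dimensional kernel of $T$. By (1), this vector lies in $V_0$. So the duality preserves $V_0$, and it maps the lowest vector of $H_f$ in $V_0$ to that of $H_{\tilde f}$. It maps $X_0^r\cdots X_{d-1}^r$ to $Z_0^rZ_d^{-r}$. Since $\tilde f$ has winding number $1-p$, part (b) follows from part (a). ∎

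## 5. Proof of Theorem 2

For $N=2$ and even $L$, $\Psi_0$ is the free-fermion vacuum. The statement at $\alpha=\frac12$ therefore follows from Theorem 1 and the result of [13] quoted in §1.2.

For other $\alpha$ we use a vanishing argument of the kind familiar from Riemann–Hilbert theory [17]. Put $R=R_\alpha$ and suppose $\mathcal D[R]=0$. By Fredholm's theorem there is a function $g\ne0$ with
$$g(x)=\oint_\Gamma\mathcal K_R(x,y)R(y)g(y)\frac{dy}{2\pi i}.$$
Thus $g=(\chi/R)_{\rm in}$ is analytic near $[0,1]$, where
$$\chi(x)=\oint_\Gamma\kappa(x,y)R(y)g(y)\frac{dy}{2\pi i}.$$
The function $\chi-Rg=R\,(\chi/R)_{\rm out}$ is analytic off $[0,1]$ and vanishes at infinity. Hence $\chi=(Rg)_{\rm in}$.

Put $F_0=(aRg)_{\rm out}$ and $F_1=(bRg)_{\rm out}$. The definition of $\kappa$ gives $\chi=aF_0+\hat bF_1-(Rg)_{\rm out}$. Therefore
$$aF_0+\hat bF_1=Rg.$$
Also, the function
$$w:=aF_1-bF_0=b\,(aRg)_{\rm in}-a\,(bRg)_{\rm in}$$
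is analytic across $[0,1]$.

Write $F^\sharp(x)=\overline{F(\bar x)}$. The functions $a,b,\hat b,R$ are fixed by $\sharp$. Expanding the right side below and using (4) gives
$$\frac{1-x}xF_0F_0^\sharp+F_1F_1^\sharp=\frac{1-x}xR^2gg^\sharp+ww^\sharp .$$
Integrate over $\Gamma$. The left side is analytic outside $\Gamma$ and is $O(x^{-2})$, so its integral is zero. The integral of $ww^\sharp$ is also zero. Hence
$$\oint_\Gamma R_{2\alpha-1}\,gg^\sharp\,dx=0.$$
Since $|2\alpha-1|<1$, we may collapse the contour onto $[0,1]$. This gives
$$\sin(2\pi\alpha)\int_0^1\Big(\frac x{1-x}\Big)^{2\alpha-1}|g(x)|^2\,dx=0.$$
For $\alpha\ne\frac12$ this forces $g=0$, a contradiction. ∎

## 6. Proof of Theorem 3

We use the following classical results [9, Chapter II, including Corollary 2.19]. Let $\mathcal A$ be the Abel map and $K_{\mathcal C}$ the canonical bundle. Let $\mathcal L$ be a line bundle of class $\delta+e$, with $e$ in the Jacobian. Then $\vartheta(e)\ne0$ exactly when $h^0(\mathcal L)=0$. In that case the Szegő kernel
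$$S(x',x)=\frac{\vartheta(e+\mathcal A(x')-\mathcal A(x))}{\vartheta(e)\,E(x,x')}$$
represents the unique section of $(K_{\mathcal C}\otimes\mathcal L^{-1})\boxtimes\mathcal L$ whose only singularity is a simple pole of residue $1$ on the diagonal. Fay's identity states that
$$\det[S(x_i',x_j)]=\frac{\vartheta\big(e+\sum_j(\mathcal A(x_j')-\mathcal A(x_j))\big)}{\vartheta(e)}\,\frac{\prod_{i<j}E(x_i',x_j')E(x_j,x_i)}{\prod_{i,j}E(x_j,x_i')}.\tag{13}$$
In genus $0$ this is Cauchy's determinant. The link between Szegő kernels and eigenvectors of matrix polynomials, which motivates Step 1, is known [14].

### Step 1. The kernel in (10) is a Szegő kernel

Write $f(e^{i\theta})=u(x)+i\sin\theta\,q(x)$ with real polynomials $u$ and $q$. Then
$$y^2=u^2+4x(1-x)q^2.$$
Regard $u$ and $q$ as binary forms of degrees $n$ and $n-1$. By genericity they have no common zero on $\mathbb P^1$.

Let $D_0$ be the zero divisor of $q$, lifted to the points of $\mathcal C$ where $y=-u$. Denote the hyperelliptic involution by a bar. Since $u(0)=f(1)$ and $u(1)=f(-1)$ are positive,
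$$\operatorname{div}(y+u)=2D_0+\bar P_0+\bar P_1-nH.\tag{14}$$

Shrink $\mathcal E$ so that it contains no branch point, and identify it with a neighbourhood of $\gamma$. There
$$a^2=\frac{y+u}{2y},\qquad\beta:=\frac ba=\frac{y-u}{2xq},\qquad\hat\beta:=\frac{\hat b}a=\frac{y-u}{2(1-x)q}.$$
These three functions are meromorphic on $\mathcal C$. The pole divisors of $\beta$ and $\hat\beta$ are $D=D_0+\bar P_0$ and $\hat D=D_0+\bar P_1$. By (14),
$$\operatorname{div}(a^2dx)=D+\hat D-2H.$$
Put $\mathcal L=\mathcal O(D-H)$, which has degree $n-2$. Multiplication by $a^2dx$ identifies $\mathcal O(\hat D-H)$ with $K_{\mathcal C}\otimes\mathcal L^{-1}$.

Consider
$$\Sigma(P',P)=\frac{1+\hat\beta(P')\beta(P)}{x'-x}.$$
Since $\hat\beta(\bar P)\beta(P)=-1$, it has no pole along $P'=\bar P$. So $\Sigma$ is a section of $\mathcal O(\hat D-H)\boxtimes\mathcal L$ whose only pole is on the diagonal. The residue there is $a^2(1+\beta\hat\beta)=1$.

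A nonzero holomorphic section of $K_{\mathcal C}\otimes\mathcal L^{-1}$, paired with $\Sigma(P',\cdot)$ for generic $P'$, would give a differential with exactly one simple pole. This is impossible. By Riemann–Roch, $h^0(\mathcal L)=0$, and so $\Sigma$ is the Szegő kernel of $\mathcal L$.

Put $\hat E(x,x')=E(x,x')/(x'-x)$. On $\mathcal E\times\mathcal E$ it is symmetric, analytic and nonzero, and it equals $1$ on the diagonal. Comparing trivializations over $\mathcal E$ gives a meromorphic function $h$ with
$$a(x')a(x)+\hat b(x')b(x)=\frac{h(x')}{h(x)}\,\frac{\vartheta(e+\mathcal A(x')-\mathcal A(x))}{\vartheta(e)\,\hat E(x,x')},\tag{15}$$
where $e=\mathcal A(D-H-\delta)$. By (15), $h(x')/h(x)$ is analytic and nonzero near the diagonal. So $h$ has no zeros or poles.

### Step 2. We may take $e=v/2$

Let
$$F=\frac{y+u}{\prod_{|\zeta_k|<1}(x-\xi_k)}.$$
By (14),
$$\operatorname{div}F=2(D-H-\delta)+\bar P_1-\bar P_0.$$

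We claim that $F$ has a single-valued square root on $\mathcal C\setminus\bar\gamma$. Off $\gamma\cup\bar\gamma$, choose the branch $z=z(x)$ with $|z|<1$. Then
$$y+u=\frac{(f(z)+y)^2}{2f(z)},\qquad x-\xi_k=\frac{(z-\zeta_k)(1-\zeta_kz)}{4\zeta_kz}.$$
The product $f(z)\prod_{|\zeta_k|<1}(x-\xi_k)$ equals $z^{-2n-p}\prod_{|\zeta_k|<1}(z-\zeta_k)^2$ times a function analytic and nonzero in the disc. Since $p$ is even, it is a square. So $F$ is a square off $\gamma\cup\bar\gamma$. Near $\gamma$ it is also a square, because $y+u=2ya^2$. This proves the claim.

Choose canonical cycles that avoid $\bar\gamma$ and the divisors above. The periods of $\frac12\,d\log F$ over them lie in $2\pi i\mathbb Z$. Riemann's bilinear relation for differentials of the first and third kinds then shows that
$$\mathcal A(D-H-\delta)+\frac12\int_{\bar\gamma}d\mathcal A$$
lies in the period lattice. The integral equals $-v$, so $e\equiv v/2$. Changing the representative of $e$ only changes $h$. In particular, $\vartheta(v/2)\neq0$.

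Now set $x'=0$ and $x=1$ in (15). The left side is $\cos(p\pi/2)=\pm1$, and $|\vartheta(-v/2)|=|\vartheta(v/2)|$. Hence
$$|h(0)/h(1)|=|E(0,1)|.\tag{16}$$

### Step 3. The thermodynamic limit

Let $\nu_L$ be the signed measure with mass $+1$ at each $x_j'$ and mass $-1$ at each $x_j$. Equations (10), (13) and (15), together with Cauchy's determinant, give the exact finite-size formula
$$D_L=\exp\Big(\int\log h\,d\nu_L+\frac12\iint\log\hat E\,d\nu_L\,d\nu_L\Big)\,\frac{\vartheta\big(v/2+\int\mathcal A\,d\nu_L\big)}{\vartheta(v/2)}.$$

For $\chi$ analytic in $\mathcal E$, Lemma 5 gives
$$\int\chi\,d\nu_L=\frac1{2\pi i}\oint\chi\,d\log R^{(L)}\longrightarrow\alpha\,(\chi(0)-\chi(1)).$$
The same argument applies to the double integral, whose contribution to the exponent tends to $-\alpha^2\log\hat E(0,1)$.

Take absolute values and use (11) and (16). This proves (6) for $\alpha=r/N$. Since $N$ and $r$ are arbitrary, continuity gives (6) for all $\alpha\in(0,1)$. ∎

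## 7. Proof of Corollary 4

By continuity we may assume $\lambda\mu\ne0$ and $\lambda\ne\mu$. In case (i) the curve has genus $0$, and the formula follows from (3) and (7).

In cases (ii) and (iii), replace $f$ by $f_\varepsilon=(1-\varepsilon^2z^{-2})f$. For small $\varepsilon>0$ this is generic with $n=2$. Both cases give the same elliptic curve, so they share the same $v_\varepsilon$ and $E_\varepsilon$.

As $\varepsilon\to0$, the branch points $\xi_3,\xi_4$ coming from $z=\pm\varepsilon$ tend to infinity. Locally uniformly in $x$,
$$Y_\varepsilon(x)\to Y(x)=\big((1+\lambda)^2-4\lambda x\big)\big((1+\mu)^2-4\mu x\big).$$

Normalize the holomorphic differential on a lift of a fixed large circle surrounding $\xi_1$ and $\xi_2$. This cycle is the core of embedded annuli whose moduli tend to infinity, so the nome tends to $0$. The normalized differential tends to
$$\pm\frac{4\sqrt{\lambda\mu}}{2\pi i}\frac{dx}{\sqrt Y}.$$
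The generating function and orthogonality of the Legendre polynomials give
$$\int_0^1\frac{dx}{\sqrt Y}=\sum_{k\ge0}\frac{(\lambda\mu)^k}{2k+1}=\frac\eta{\sqrt{\lambda\mu}}.$$
Therefore $\pi v_\varepsilon/2\to\pm i\eta$.

In case (ii), $\delta=B_3+B_4-H\sim B_1-B_2$ is the half-period $\frac12$. So $\vartheta$ is Jacobi's $\vartheta_2$, and $\vartheta(w)$ tends to $\cos\pi w$ after normalization. In case (iii), $\delta\sim0$. So $\vartheta$ is $\vartheta_1$, and the limit is $\sin\pi w$. The theta quotient in (6) thus tends to $\cosh(s\eta)/\cosh\eta$ in case (ii), and to $\sinh(s\eta)/\sinh\eta$ in case (iii).

It remains to find the common prefactor. Take $\alpha=\frac12$ in case (ii) and use (3):
$$|E_\varepsilon(0,1)|^2\longrightarrow I_f^8\cosh^8\eta=\frac{(1-\lambda^2)(1-\mu^2)}{(1-\lambda\mu)^2}.$$
Continuity of $\mathcal M_f$ in $f$ completes the proof. ∎

As a direct check, take $f=z^2$. The vector $e^{i\pi T}|0\cdots0\rangle$ is a product ground state, and the expectation of $Z_0^{-r}$ in it is $e^{-i\pi\alpha}(1-2\alpha)$. This agrees with case (iii) at $\lambda=\mu=0$.

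## References

1. G. Albertini, B. M. McCoy, J. H. H. Perk, S. Tang, *Excitation spectrum and order parameter for the integrable N-state chiral Potts model*, Nucl. Phys. B 314 (1989) 741.
2. C. Ahn, K. Shigemoto, *Onsager algebra and integrable lattice models*, Mod. Phys. Lett. A 6 (1991) 3509.
3. H. Au-Yang, J. H. H. Perk, *Spontaneous magnetization of the integrable chiral Potts model*, J. Phys. A 44 (2011) 445005; arXiv:1003.4805.
4. R. J. Baxter, *Derivation of the order parameter of the chiral Potts model*, Phys. Rev. Lett. 94 (2005) 130602.
5. R. J. Baxter, *Some remarks on a generalization of the superintegrable chiral Potts model*, J. Stat. Phys. 137 (2009) 798; also arXiv:0912.4549 and arXiv:1001.0281.
6. I. Camp, N. G. Jones, *Matrix-product state skeletons in Onsager-integrable quantum chains*, J. Stat. Phys. 193 (2026) 73; arXiv:2511.07212.
7. R. J. Baxter, *The superintegrable chiral Potts model*, Phys. Lett. A 133 (1988) 185; B. Davies, *Onsager's algebra and superintegrability*, J. Phys. A 23 (1990) 2245.
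8. K. Fabricius, B. M. McCoy, *Correlation functions for the three state superintegrable chiral Potts spin chain of finite lengths*, arXiv:1001.0614.
9. J. D. Fay, *Theta Functions on Riemann Surfaces*, Lecture Notes in Math. 352, Springer, 1973.
10. M. B. Hastings, T. Koma, *Spectral gap and exponential decay of correlations*, Commun. Math. Phys. 265 (2006) 781, Appendix A.
11. N. Iorgov, V. Shadura, Yu. Tykhyy, S. Pakuliak, G. von Gehlen, *Spin operator matrix elements in the superintegrable chiral Potts quantum chain*, J. Stat. Phys. 139 (2010) 743; arXiv:0912.5027.
12. N. G. Jones, A. Prakash, P. Fendley, *Pivoting through the chiral-clock family*, arXiv:2406.01680.
13. N. G. Jones, R. Verresen, *Asymptotic correlations in gapped and critical topological phases of 1D quantum systems*, J. Stat. Phys. 175 (2019) 1164; arXiv:1805.06904.
14. D. Korotkin, *Matrix Riemann–Hilbert problems related to branched coverings of* $\mathbb{CP}^1$, arXiv:math-ph/0106009; B. Dubrovin, *Algebraic spectral curves over* $\mathbb Q$ *and their tau-functions*, arXiv:1807.11258.
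15. B. Feigin, A. Stoyanovsky, *Quasi-particles models for the representations of Lie algebras and geometry of flag manifold*, arXiv:hep-th/9308079; A.-M. Castravet, J. Tevelev, *Hilbert's 14th problem and Cox rings*, Compos. Math. 142 (2006) 1479.
16. H. Zhu, *A symmetry formula for correlation functions in the superintegrable chiral Potts spin chain*, arXiv:2603.27930.
17. X. Zhou, *The Riemann–Hilbert problem and inverse scattering*, SIAM J. Math. Anal. 20 (1989) 966.
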